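\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof for Constant Congestion Brambles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{bramble} is a family of pairwise touching connected subgraphs of a graph. Its \emph{order} is the least number of vertices needed to meet all its elements. Hatzel, Pilipczuk, Komosa and Sorge proved that treewidth $k$ forces a bramble of order $\widetilde{\Omega}(\sqrt{k})$ that uses each vertex at most twice. Their argument rests on the path-of-sets theorem of Chekuri and Chuzhoy, which is the core of the polynomial grid theorem.

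In this note we give a short proof that imports only three classical results on graphs: Menger's theorem, the duality of brambles and treewidth, and a separator theorem for graphs with an excluded minor. It yields order $\Omega(\sqrt{k}/\log^6 k)$. The main point is that two linkages either contain the desired bramble or can be made disjoint while keeping almost all of the smaller one. As a by-product, we obtain the upper bound of the same authors on the size of brambles of order $\widetilde{\Omega}(k^{1/2+\delta})$.
\end{abstract}

\section{Introduction}

Treewidth measures how far a graph is from being a tree, and brambles certify that it is large. A \emph{bramble} in a graph $G$ is a family of connected subgraphs, any two of which \emph{touch}, that is, share a vertex or are joined by an edge. Its \emph{size} is the number of its elements. Its \emph{order} is the minimum size of a \emph{hitting set}, a vertex set meeting every element. It has \emph{congestion} $c$ if no vertex lies in more than $c$ elements. By the duality theorem of \citet{ST93}, the largest order of a bramble in $G$ exceeds the treewidth of $G$ by exactly one.

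Such a certificate may have to be very large. \citet{GM09} showed that in a bounded-degree expander of treewidth $k$, every bramble of order $k^{1/2+\delta}$ has exponential size. \citet{HPKS22} proved that just below the threshold $\sqrt{k}$ one can always achieve congestion~$2$. Planar grids rule out congestion~$1$.

Their proof begins by invoking the path-of-sets theorem of \citet{CC16}, and most of the difficulty lies in that theorem. Its proof is long, as is the later construction by repeated splitting of clusters \citep{Chu15}, and recent work on grid minors still uses it as a black box \citep{Haj26}. \citet{RW12} gave a short argument for congestion~$2$, but it reaches only order $\widetilde{\Omega}(k^{1/4})$, where $\widetilde{\Omega}$ suppresses polylogarithmic divisors. The methods developed for digraphs \citep{MPRS22,CLNS26,LPZ26} also lose polynomial factors.

\medskip

In this note we prove the theorem of Hatzel et al.\ directly, with an explicit bound.

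\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every positive integer $k$, every graph of treewidth at least $k$ contains a bramble of congestion $2$ and order at least $\sqrt{k}/\bigl(C(1+\log k)^6\bigr)$.
\end{theorem}

We derive it from a statement about two \emph{linkages}, that is, two families each consisting of vertex-disjoint paths.

\begin{theorem}\label{thm:two}
For all sufficiently large $k$, every graph of treewidth at least $k$ contains two linkages, with at most $k/\log^3 k$ paths in total, whose intersection graph has pathwidth $\Omega(k/\log^7 k)$.
\end{theorem}

The plan is as follows. After reducing the maximum degree, we use a minimal partition to find $O(\log k)$ disjoint, highly connected clusters. We thread one linkage through all of them. Finally, as \citet{HPKS22} do, we play one round of a cut-matching game in each cluster, which gives the second linkage.

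The simplification is in the threading. To arrange their clusters along a path, \citet{CC16} use splitting-off, a bounded-degree spanning tree, and a conversion of a tree of clusters into a path. We instead assume that Theorem~\ref{thm:two} fails. Then any large linkage has a sizeable part that avoids almost all paths built so far (Claim~\ref{cl:untangle}). So we can walk greedily from cluster to cluster, discarding a few paths at each step. The argument proves existence only, and it does not reprove the path-of-sets theorem.

The idea of a case distinction on the intersection graph of two linkages is due to \citet{RW12}, who use its degeneracy where we use its pathwidth. The remaining steps are streamlined versions of known arguments. We prove them in full and name their sources as they appear.

Theorem~\ref{thm:two} can also replace the treewidth sparsifiers of \citet{CC15} in the proof of the second result of \citet{HPKS22}.

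\begin{theorem}\label{thm:exp}
There is a constant $C$ such that, for every $\delta\in(0,\frac12]$ and every positive integer $k$, every graph of treewidth at least $k$ contains a bramble of order at least $k^{1/2+\delta}/\bigl(C(1+\log k)^9\bigr)$ and size at most $2^{Ck^{2\delta}(1+\log k)^2}$.
\end{theorem}

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:exp} in Section~\ref{sec:exp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}

Logarithms are natural, and $[n]=\{1,\dots,n\}$. In a multigraph $F$, let $d_F(Y)$ be the number of edges with exactly one end in the vertex set $Y$. Counting the contribution of each edge gives
\begin{equation}\label{eq:posi}
d_F(Y\setminus Z)+d_F(Z\setminus Y)\le d_F(Y)+d_F(Z).
\end{equation}
A \emph{separation} of $F$ is a pair $(A,B)$ with $A\cup B=V(F)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|=|A|+|B|-|V(F)|$.

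An \emph{$X$-$Y$-path} meets $X$ exactly in its first vertex and $Y$ exactly in its last. If $|X|=|Y|$, an \emph{$X$-$Y$-linkage} consists of $|X|$ disjoint $X$-$Y$-paths. By Menger's theorem, the maximum number of disjoint $X$-$Y$-paths equals the minimum size of a vertex set meeting all $X$-$Y$-paths. This is also the minimum order of a separation $(A,B)$ with $X\subseteq A$ and $Y\subseteq B$.

The \emph{intersection graph} $I(\cP,\cQ)$ of two linkages is the bipartite graph with sides $\cP$ and $\cQ$ in which two paths are adjacent if they share a vertex.

\begin{lemma}\label{lem:lift}
Let $\cP,\cQ$ be linkages in $G$. A bramble of order $x$ in $I(\cP,\cQ)$ yields a bramble in $G$ of order at least $x/2$ and of no larger size. If the former has congestion $1$, the latter has congestion $2$.
\end{lemma}
\begin{proof}
Replace each element by the union of its paths. These unions are connected and pairwise intersect. The claims on order and congestion hold because each vertex of $G$ lies on at most two of the paths.
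\end{proof}

\subsection{Well-linked sets}

Treewidth enters the proof of Theorem~\ref{thm:main} only through the following standard fact \citep[see][]{Reed97}.

\begin{lemma}\label{lem:wl}
Every graph of treewidth at least $k$ has a set $W$ of $k$ vertices such that there is an $X$-$Y$-linkage for all $X,Y\subseteq W$ of equal size.
\end{lemma}
\begin{proof}
By duality there is a bramble of order more than $k$. Let $W$ consist of $k$ vertices of a minimum hitting set $T$. If $Z$ is a vertex set with $|Z|<|X|$, then $(T\setminus X)\cup Z$ is not a hitting set, so some element avoids $Z$ and meets $X$. Likewise, some element avoids $Z$ and meets $Y$. The two touch, so some $X$-$Y$-path avoids $Z$. Now apply Menger's theorem.
\end{proof}

\subsection{Pathwidth and separators}

Given a linear ordering of the vertices of a graph, a vertex of a prefix is \emph{active} for that prefix if it has a neighbour outside it. The ordering has \emph{width} at most $w$ if every prefix has at most $w$ active vertices. The \emph{pathwidth} of the graph is the minimum width of an ordering. This agrees with the usual definition \citep{Kin92}, which we do not need. A \emph{balanced separator} of an $n$-vertex graph is a vertex set whose deletion leaves components with at most $2n/3$ vertices each.

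\begin{theorem}[\citealp{PRS94}]\label{thm:prs}
Every graph with $n\ge2$ vertices and no $K_t$ minor has a balanced separator of size $O(t\sqrt{n\log n})$, where the implied constant is absolute.
\end{theorem}

\begin{corollary}\label{cor:pw}
Every graph with $n\ge2$ vertices and no $K_t$ minor has pathwidth $O(t\sqrt{n\log n})$.
\end{corollary}
\begin{proof}
List a balanced separator first, and then the remaining components one after another, each ordered recursively. The active vertices of a prefix lie in one separator from each level of the recursion, and the bounds on the sizes of these separators decrease geometrically.
\end{proof}

\subsection{The cut-matching game}

We use the following form of the game of \citet{KRV09}. It starts with an edgeless multigraph $H$ on $n\ge2$ vertices. In each round, the cut player names disjoint vertex sets $X,Y$ of equal size, and the matching player adds to $H$ a perfect matching between them. The next proof is a counting version of the entropy argument of \citet{KKOV07}.

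\begin{lemma}\label{lem:game}
The cut player can ensure, in fewer than $24\log n$ rounds, that $d_H(X)\ge n/24$ for every vertex set $X$ with $n/3\le|X|\le2n/3$.
\end{lemma}
\begin{proof}
While some $X$ violates the condition, the cut player takes one with $|X|\le n/2$, complementing if necessary. She names it together with any disjoint set $Y$ of the same size.

Put a distinct token on each vertex. Go through the matchings in order, choose a subset of each, and swap the two tokens on every chosen edge. Let $N_j$ be the number of arrangements obtainable from the first $j$ matchings, so $N_0=1$.

Let $X,Y$ be named in round $j+1$. Before this round $d_H(X)<n/24\le|X|/8$. Hence, in each of the $N_j$ old arrangements, at most $|X|/4$ tokens are \emph{displaced}, meaning that they started in $X$ and are now outside it, or vice versa. Given a new arrangement, guess that an edge of the new matching was chosen exactly if its end in $X$ holds a token that started outside $X$. The guess is right for every edge that carried no displaced token. So the new arrangement determines the chosen subset up to at most $|X|/4$ errors, and together with that subset it determines the old arrangement. By Hoeffding's inequality,
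\[
N_j\,2^{|X|}\le N_{j+1}\sum_{i\le|X|/4}\binom{|X|}{i}\le N_{j+1}\,2^{|X|}e^{-|X|/8}.
\]
Thus after $j$ rounds we have $e^{jn/24}\le N_j\le n!<n^n$, and so $j<24\log n$.
\end{proof}

\section{Brambles of congestion two}\label{sec:main}

We first deduce the main theorem from Theorem~\ref{thm:two}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $k$, a single vertex is a suitable bramble if $C$ is large enough. Otherwise, let $I$ be the intersection graph from Theorem~\ref{thm:two}. Its number $n$ of vertices satisfies $\sqrt{n\log n}\le\sqrt{k}/\log k$. By Corollary~\ref{cor:pw}, $I$ has a $K_t$ minor with $t=\Omega(\sqrt{k}/\log^6k)$. The branch sets form a bramble of order $t$ and congestion $1$ in $I$, and Lemma~\ref{lem:lift} applies.
\end{proof}

The rest of this section proves Theorem~\ref{thm:two}. Let $G$ have treewidth at least $k$, and put
\[
r=\lceil24\log k\rceil,\qquad w=\Bigl\lfloor\frac{k}{10^8r^7}\Bigr\rfloor,\qquad h=50rw,\qquad q=256r^2h,\qquad s=40r^3q.
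\]
We take $k$ large enough that $w\ge1$. Note that $192rs\le k$, and hence $21rq\le k/\log^3k$. It therefore suffices to derive a contradiction from the following assumption.
\begin{equation}\tag{$*$}\label{eq:ass}
\text{For all linkages $\cP,\cQ$ in $G$ with $|\cP|+|\cQ|\le21rq$, the pathwidth of $I(\cP,\cQ)$ is at most $w$.}
\end{equation}

\paragraph{Making two linkages disjoint.}
The assumption has the following consequence.

\begin{claim}\label{cl:untangle}
Let $\cP,\cR$ be linkages with $|\cP|\le h$ and $|\cR|=20rq$. There are $\cP'\subseteq\cP$ and $\cR'\subseteq\cR$ with $|\cP\setminus\cP'|\le h/(2r)$ and $|\cR'|>4q$ such that no path of $\cP'$ meets a path of $\cR'$.
\end{claim}
\begin{proof}
Take an ordering of $I(\cP,\cR)$ of width at most $w$. Cut it into $4r$ intervals, each with $5q$ paths of $\cR$. Some interval $J$ contains at most $h/(4r)$ paths of $\cP$. Obtain $\cP'$ from $\cP$ by deleting these paths and those active for the prefix preceding $J$. This deletes at most $h/(4r)+w\le h/(2r)$ paths. Let $\cR'$ consist of the paths of $\cR$ in $J$ that are not active for the prefix ending with $J$, so $|\cR'|\ge5q-w>4q$. Paths of $\cP'$ before $J$ have no neighbour in $J$, and paths of $\cR'$ have no neighbour after $J$.
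\end{proof}

\paragraph{Reducing the degree.}
As in \citet{CC13}, we use the game to pass to small degree. Play it on the set $W$ of Lemma~\ref{lem:wl}, answering each pair $X,Y$ with the matching defined by an $X$-$Y$-linkage. Let $F$ be the multigraph on $V(G)$ formed by the edges of these linkages, counted with multiplicity, and write $d=d_F$. By Lemma~\ref{lem:game}, $F$ has maximum degree at most $2r$. Each matching edge with exactly one end in a set $Y\subseteq V(F)$ contributes its own edge to $d(Y)$, so
\begin{equation}\label{eq:bal}
d(Y)\ge k/24\qquad\text{whenever}\qquad k/3\le|Y\cap W|\le2k/3.
\end{equation}
From now on we work in $F$. Every linkage in $F$ is also a linkage in $G$.

\paragraph{Finding the clusters.}
A \emph{port} of a set $S\subseteq V(F)$ is a vertex of $S$ with a neighbour outside $S$. A separation $(A,B)$ of $F[S]$ is \emph{light} if $A\setminus B$ contains at most $q$ ports of $S$. We call $S$ \emph{unbreakable} if, for every separation $(A,B)$ of $F[S]$ of order at most $h$, at least one of $(A,B)$ and $(B,A)$ is light. The next proof adapts the contraction argument of \citet{Chu12}; see also \citet{CL12} and \citet{CC13}.

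\begin{claim}\label{cl:clusters}
There are disjoint unbreakable sets $S_1,\dots,S_r$, any two of which are joined by more than $s/(2r)=20r^2q$ disjoint paths.
\end{claim}
\begin{proof}
Call a vertex set \emph{small} if it is contained in some $Y$ with $|Y\cap W|<k/3$ and $d(Y)\le s$. Suppose that two disjoint sets are joined by at most $s/(2r)$ disjoint paths. By Menger's theorem and the degree bound, they lie on opposite sides of a cut with at most $s<k/24$ edges. By \eqref{eq:bal}, one of them is small. It thus suffices to find $r$ disjoint unbreakable sets that are not small.

Singletons are small, so we may choose a partition $\cC$ of $V(F)$ into small sets that minimises $m=\sum_{D\in\cC}d(D)$. Some union of parts contains between $k/3$ and $2k/3$ vertices of $W$. Hence \eqref{eq:bal} gives $m\ge k/12\ge16rs$.

We first show that $d(D)\le s$ for all $D\in\cC$. Among the sets $Y\supseteq D$ with $|Y\cap W|<k/3$, take one minimising $d(Y)$. Then $d(Y)\le s$, and $Y$ is small. For every other part $D'$, the choice of $Y$ gives $d(Y\setminus D')\ge d(Y)$, so $d(D'\setminus Y)\le d(D')$ by \eqref{eq:posi}. Now $Y$ and the nonempty sets $D'\setminus Y$ form a partition into small sets, and the minimality of $m$ yields $d(D)\le d(Y)\le s$.

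For a union $Z$ of parts, let its \emph{volume} $\vol(Z)$ be the sum of $d(D)$ over those parts. Distribute the parts among $16r$ bins, always adding to a bin of least volume. Every bin gets volume at most $m/(16r)+s\le m/(8r)$. We find the required sets one at a time, each inside the union of two bins not used before.

While fewer than $r$ sets have been found, the used bins have total volume at most $m/4$. So at least $m/4$ of the $m/2$ edges between distinct parts have both ends in unused bins. There are fewer than $128r^2$ pairs of bins, so the union $Z$ of some two unused bins contains more than $m/(512r^2)$ of these edges. Since $\vol(Z)\le m/(4r)$,
\begin{equation}\label{eq:save}
d(Z)<\vol(Z)-\frac{m}{256r^2}\le\Bigl(1-\frac1{64r}\Bigr)\vol(Z).
\end{equation}

We now partition $Z$ afresh, starting from the single piece $Z$. While some piece is not unbreakable, take a separation $(A,B)$ witnessing this, and replace the piece by $A\setminus B$ and $B$. Both new pieces have more than $q$ outgoing edges. At most $2rh$ edges join them, so the sum of $d$ over the pieces grows by at most $4rh=q/(64r)$. If $\Sigma$ is the final value of this sum, there were at most $\Sigma/q$ splits. Hence $\Sigma\le d(Z)+\Sigma/(64r)$, and \eqref{eq:save} gives $\Sigma<\vol(Z)$. By the minimality of $m$, some final piece is not small. It is unbreakable, and we take it as the next set.
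\end{proof}

We call $S_1,\dots,S_r$ the \emph{clusters}. By Claim~\ref{cl:clusters}, each has more than $4q$ ports.

\paragraph{Routing inside a cluster.}
A subset $X$ of a cluster $S$ is \emph{free} in $S$ if $|X|\le h$ and
\[
|X\cap A|\le|A\cap B|\qquad\text{for every light separation $(A,B)$ of $F[S]$.}
\]
The empty set is free, and so is every subset of a free set. Free sets are essentially the independent sets of the tangle matroid of \citet{RS91}. A similar greedy selection of ports is used by \citet{LPZ26}.

\begin{claim}\label{cl:free}
Let $X$ be free in a cluster $S$.
\begin{enumerate}
\item[(i)] If $Y$ is free in $S$ and $|Y|=|X|$, then $F[S]$ contains an $X$-$Y$-linkage.
\item[(ii)] If $|X|<h$, then for all but at most $2q$ ports $y$ of $S$, we have $y\notin X$ and $X\cup\{y\}$ is free.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Otherwise $F[S]$ has a separation $(A,B)$ of order less than $|X|$ with $X\subseteq A$ and $Y\subseteq B$. One of $(A,B)$ and $(B,A)$ is light, so $X$ or $Y$ is not free.

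(ii) Call a light separation $(A,B)$ \emph{tight} if $|X\cap A|=|A\cap B|$. For example, $(X,S)$ is tight. Let $(A,B)$ and $(A',B')$ be tight. The orders of the separations $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ sum to
\[
|A\cap B|+|A'\cap B'|=|X\cap A\cap A'|+|X\cap(A\cup A')|.
\]
The first is light, so its order is at least $|X\cap A\cap A'|$. Hence the second has order at most $|X\cap(A\cup A')|\le h$. It follows that $A\cup A'$ contains at most $2q+h\le3q$ ports, so more than $q$ ports lie outside it. As $S$ is unbreakable, $(A\cup A',B\cap B')$ is light, and therefore tight.

Consequently, there is a tight separation $(A^*,B^*)$ such that $A\subseteq A^*$ for all tight $(A,B)$. The set $A^*$ contains $X$ and has at most $q+h\le2q$ ports. If $y\in S\setminus A^*$, then no separation $(A,B)$ with $y\in A$ is tight, so $X\cup\{y\}$ is free.
\end{proof}

\paragraph{Threading a linkage through the clusters.}
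A linkage \emph{visits} a cluster if we can choose one vertex from each of its paths so that the chosen vertices form a free set in that cluster. This property survives deleting paths and extending paths.

\begin{claim}\label{cl:thread}
Some linkage $\cP$ with $h/2\le|\cP|\le h$ visits every cluster.
\end{claim}
\begin{proof}
Renumbering the clusters as we go, we construct for $j=1,\dots,r$ a linkage $\cP_j$ such that
\begin{itemize}
\item $h-(j-1)h/(2r)\le|\cP_j|\le h$;
\item $\cP_j$ visits $S_1,\dots,S_j$ and is disjoint from $U_j=S_{j+1}\cup\dots\cup S_r$; and
\item the paths of $\cP_j$ meet $S_j$ exactly in their last vertices, and these form a free set.
\end{itemize}
By Claim~\ref{cl:free}(ii), $S_1$ has a free set of size $h$. Its vertices, as one-vertex paths, form $\cP_1$.

Suppose that $\cP_j$ is given and $j<r$. By Claim~\ref{cl:clusters}, there are $20r^2q$ disjoint $S_j$-$U_j$-paths. Let $\cR$ consist of $20rq$ of them that end in the same cluster, and rename that cluster $S_{j+1}$. These paths are allowed to run through $S_1,\dots,S_{j-1}$. Apply Claim~\ref{cl:untangle} to $\cP_j$ and $\cR$ to obtain $\cP'$ and $\cR'$.

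The paths of $\cR'$ start in distinct ports of $S_j$ and end in distinct ports of $S_{j+1}$. Select $|\cP'|$ of them one at a time, keeping the set of their first vertices free in $S_j$ and the set of their last vertices free in $S_{j+1}$. This is possible because, by Claim~\ref{cl:free}(ii), at most $4q<|\cR'|$ paths are unavailable at each step.

By Claim~\ref{cl:free}(i), a linkage in $F[S_j]$ joins the last vertices of $\cP'$ to the first vertices of the selected paths. The paths of $\cP'$ and the selected paths are pairwise disjoint, and they meet $S_j$ only in these vertices. Concatenating the three linkages therefore gives a linkage $\cP_{j+1}$. It meets $U_j$ exactly in its last vertices, which form a free set in $S_{j+1}$, so it has the required properties. Finally, put $\cP=\cP_r$.
\end{proof}

\paragraph{One round in each cluster.}
Let $\cP$ be as in Claim~\ref{cl:thread}, and let $n=|\cP|$, so that $25rw\le n\le k$. Play the game of Lemma~\ref{lem:game} on the set $\cP$; it lasts fewer than $r$ rounds. Since $\cP$ visits $S_i$, the two sets named in round $i$ correspond to disjoint free sets of equal size in $S_i$. Claim~\ref{cl:free}(i) joins them by a linkage in $F[S_i]$, and we answer with the matching it defines. Let $H$ be the resulting multigraph on $\cP$. As the clusters are disjoint, the paths used in all rounds together form a linkage $\cQ$, with one path for each edge of $H$.

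We have $|\cP|+|\cQ|\le rh\le21rq$, so by \eqref{eq:ass} the graph $I(\cP,\cQ)$ has an ordering of width at most $w$. Take a prefix containing exactly $\lfloor n/2\rfloor$ paths of $\cP$, and let $X$ be the set of these paths. An edge of $H$ leaving $X$ comes from a path $Q\in\cQ$ that meets some $P\in X$ and some $P'\in\cP\setminus X$. If $Q$ lies in the prefix, then $Q$ is active; otherwise $P$ is active. Charge the edge to this active path. No path is charged more than $r$ times, so
\[
rw\ge d_H(X)\ge n/24\ge25rw/24.
\]
This contradiction proves Theorem~\ref{thm:two}, and with it Theorem~\ref{thm:main}.\qed

\section{Brambles of exponential size}\label{sec:exp}

In this section we prove Theorem~\ref{thm:exp}. Like \citet{GM09} and \citet{HPKS22}, we sample the elements from a concurrent flow. We join the sampled paths at a common root instead of forming a closed walk, so that convexity can replace the Lov\'asz Local Lemma. The flow is the only further result we import. We state it in probabilistic terms.

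\begin{lemma}[{\citealp[proof of Lemma~14]{GM09}}]\label{lem:flow}
Every graph of treewidth $\tau\ge2$ has a set $U$ of at least $\tau/3$ vertices and, for all $a,b\in U$, a random path $P_{ab}$ from $a$ to $b$, such that $\sum_{a,b\in U}\Pr(v\in P_{ab})=O(\tau\log\tau)$ for every vertex $v$. The implied constant is absolute.
\end{lemma}

\paragraph{Passing to the intersection graph.}
As before, we may assume that $k$ exceeds an absolute constant. Let $I$ be the graph from Theorem~\ref{thm:two}, and let $\tau$ be its treewidth. By Lemma~\ref{lem:lift}, it suffices to find the bramble in $I$. Every subgraph of $I$ has a balanced separator of size at most $\tau+1$. The ordering from the proof of Corollary~\ref{cor:pw} thus has width $O((\tau+1)\log k)$, so $\tau=\Omega(k/\log^8k)$.

Apply Lemma~\ref{lem:flow} to $I$ and put $u=|U|$. The sums in the lemma are at most $\beta u\log k$ for an absolute constant $\beta$. Set
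\[
\theta=\min\Bigl\{\frac12,\frac{k^\delta\log k}{\sqrt u}\Bigr\},\qquad\mu=\theta^2u,\qquad x=\frac{\theta u}{16\beta\log k}.
\]
Then $\log^2k\le\mu\le k^{2\delta}\log^2k$ and $x=\Omega(k^{1/2+\delta}/\log^9k)$.

\paragraph{Sampling one element.}
Choose $a\in U$ uniformly, and select each $b\in U$ independently with probability $\theta$. Let $B$ be the union of independently sampled paths $P_{ab}$ over the selected vertices $b$. If $B$ is nonempty, it is connected. Two independent copies of $B$ are disjoint with probability at most $(1-\theta^2)^u\le e^{-\mu}$.

Fix $X\subseteq V(I)$ with $|X|\le x$, and let $p_{ab}$ be the probability that $P_{ab}$ meets $X$. Then $\sum_{a,b}p_{ab}\le x\beta u\log k=\theta u^2/16$. Using $1-z\ge e^{-2z}$ for $0\le z\le\frac12$, and then convexity, we get
\[
\Pr(B\text{ avoids }X)=\frac1u\sum_a\prod_b(1-\theta p_{ab})\ge\exp\Bigl(-\frac{2\theta}{u}\sum_{a,b}p_{ab}\Bigr)\ge e^{-\mu/8}.
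\]

\paragraph{Sampling the bramble.}
Take $N=\lceil e^{\mu/4}\rceil$ independent copies of $B$. Some two are disjoint with probability at most $N^2e^{-\mu}$. Since $I$ has at most $k$ vertices, some set of at most $x$ vertices meets all copies with probability at most $2^k\exp(-e^{\mu/8})$. As $\mu\ge\log^2k$, both bounds tend to $0$, uniformly in $\delta$. Hence $I$ has a bramble of size at most $N$ and order more than $x$. This proves Theorem~\ref{thm:exp}.\qed

\end{document}
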